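\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{\vspace{-1em}A Short Proof of Sorokin's Theorem on\\
Two-Sided Plausibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a sender adds to what a receiver knows, the distribution of the
receiver's posterior mean lies, in convex order, between its initial
distribution and the prior. For a prior with a positive density,
\citet{Sorokin} shows that all distributions between these bounds are
attainable exactly when the initial information is an interval partition,
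and that otherwise one with a density is unattainable. We give a shorter
proof. If all these distributions are attainable, a buyer who sees both
the initial signal and whether the state exceeds a threshold earns no more
than she would with the better of the two alone. Applying this inequality
to one union and one intersection of events shows that the initial mean is
a monotone function of the state. Positivity of the density is not needed.
\end{abstract}

{\small\noindent\textit{JEL:} D82, D83.\par}

\section{Introduction}\label{sec:introduction}

A sender can add to a receiver's information but cannot take any away.
After further disclosure, the receiver's posterior mean is therefore at
least as dispersed as it was before, and at most as dispersed as the
state. \citet{Sorokin} determines when these are the only constraints on
the sender. This paper proves that characterization by a different and
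shorter argument.

We keep Sorokin's model and terminology. The state $\theta$ and the
receiver's initial posterior mean $X$ take values in a bounded interval
$[a,b]$. Their joint law $\pi$ is given and satisfies
$\E[\theta\mid X]=X$. The law of $\theta$ is $F$, and that of $X$ is $G_0$.
The sender commits to a rule for drawing a message $M$ given
$(X,\theta)$, which moves the receiver's posterior mean to
$Y=\E[\theta\mid X,M]$. The laws of $Y$ obtained in this way form the
\emph{implementable} set $\mathcal I(\pi)$. By Jensen's inequality, this
set lies in the \emph{band}
\[
\mathcal B(G_0,F)=\{G:G_0\cx G\cx F\},
\]
where $\cx$ is convex order. Members of the band are called \emph{targets}.

Say that $\pi$ generates \emph{interval-partition information} if there is
a finite or countable family, possibly empty, of disjoint open intervals
$I_j\subseteq(a,b)$ of positive probability such that, almost surely,
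\begin{equation}\label{eq:partition}
X=\E[\theta\mid\theta\in I_j]\quad\text{if }\theta\in I_j,
\qquad
X=\theta\quad\text{if }\theta\notin\textstyle\bigcup_jI_j.
\end{equation}
The following is Theorem~1 of \citet{Sorokin}, without its assumption that
the density is positive almost everywhere.

\begin{theorem}[Sorokin's characterization]\label{thm:main}
Let $F$ have a density. If $\pi$ generates interval-partition information,
then $\mathcal I(\pi)=\mathcal B(G_0,F)$. If it does not, then some
absolutely continuous law in $\mathcal B(G_0,F)$ lies outside
$\mathcal I(\pi)$.
\end{theorem}

The harder part is the second. Think of the receiver as a buyer who may
pay a price $s$ for an object worth $\theta$. Compare two sources of
information: the initial mean $X$, and a test that reports whether
$\theta>t$. There is a target whose value to the buyer, at every price, is
the larger of the values of these two sources. Any implementation of it
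must reveal the test result, and the buyer still remembers $X$. So if
this target is implementable, the two sources together are worth no more
than the better one alone.

Now consider the receivers with $X\geq x$, and put $t$ just above the
lowest state they consider possible. At a low price, buying when
$X\geq x$ \emph{or} $\theta>t$ beats following the test. At price $x$, if
$t<x$, buying when $X\geq x$ \emph{and} $\theta>t$ beats following $X$.
These comparisons are compatible with the preceding conclusion only if
the event $\{X\geq x\}$ is itself a threshold test. Hence $X$ is a monotone
function of the state, which is~\eqref{eq:partition}.

Section~\ref{sec:literature} compares this argument with earlier work.
Section~\ref{sec:model} sets out the tools and two corollaries,
Section~\ref{sec:examples} gives examples, and
Section~\ref{sec:discussion} comments on the assumptions.
Section~\ref{sec:proofs} contains the proofs. To check
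Theorem~\ref{thm:main}, a reader needs only Sections~\ref{sec:calls}
and~\ref{sec:main-proof}.

\section{Related literature and contribution}\label{sec:literature}

The closest work is \citet{Sorokin}, which contains the only earlier proof
of necessity that we know. That proof first decomposes the state space
into the irreducible intervals of
\citet[Theorem~A.4]{BeiglbockJuillet}. It uses weak compactness to pass
from targets with densities to targets that pool a short interval, and
identifies the couplings that can produce these. It then differentiates a
moment identity at Lebesgue points and chains the results to show that
$\E[X\mid\theta]$ is constant on each irreducible interval. A variance
calculation finally transfers this constancy to $X$.

Our contribution is to replace these steps by one inequality,
\eqref{eq:no-gain} below, applied twice. We share with the original proof
the use of call functions, the theorem of \citet{Strassen}, and the
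standard fact that a martingale cannot cross a point where the call
functions of its marginals agree (Claim~\ref{clm:contact}).

As Sorokin notes, sufficiency also follows from the uniqueness theorem for
martingale couplings in \citet[Theorem~2.5 and Remark~2.6]{NutzWangZhang}.
We prove it directly, with a single application of Strassen's theorem.
Turning the resulting coupling into a signal about the given state takes
a further step, as \citet{Sinander} emphasizes; here it is a draw from a
conditional law.

Describing targets by convex functions follows
\citet{GentzkowKamenica}. Our targets take the maximum of the initial call
function and a tangent to the prior's. This operation is the basic step
of the Skorokhod embedding of \citet{ChaconWalsh}; see \citet{Cox} for
general initial laws. It is also a join in the convex-order lattice
\citep{KertzRosler}. The discrete example in \citet{Sorokin}, whose idea is
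credited there to Tibor Heumann, uses a target of this form
(Section~\ref{sec:examples}). Our inequality can be read as a
substitutability condition for purchase decisions; \citet{Borgers} study
substitutable signals in general.

\section{Model and information constraints}\label{sec:model}

A message rule is a probability kernel from $[a,b]^2$ to a standard Borel
space. For laws on $[a,b]$, $G\cx G'$ means that
$\int\varphi\,dG\leq\int\varphi\,dG'$ for all continuous convex $\varphi$.
Equalities and inclusions between events are understood up to null sets.

\subsection{Call functions and purchase decisions}\label{sec:calls}

The \emph{call function} of a law $G$ is $C_G(s)=\int(z-s)_+\,G(dz)$,
$s\in\mathbb R$. We use two classical results about laws on $[a,b]$.
\begin{enumerate}
\item $G\cx G'$ if and only if the means agree and $C_G\leq C_{G'}$
\citep[Theorem~3.A.1]{ShakedShanthikumar}.
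\item If $G\cx F$, there is a pair $(W,\theta)$ with marginal laws $G$ and
$F$ such that $\E[\theta\mid W]=W$ \citep[Theorem~8]{Strassen}.
\end{enumerate}
By the first, every convex $C$ with $C_{G_0}\leq C\leq C_F$ is the call
function of a target. Indeed, $C(s)=\E[\theta]-s$ for $s\leq a$ and
$C(s)=0$ for $s\geq b$. One plus the right derivative of $C$ is thus a
distribution function on $[a,b]$, with mean $\E[\theta]$ and call
function $C$.

For an event $B$ and real numbers $s,t$, write
\[
V_s(B)=\E[(\theta-s)\1_B],\qquad T_t=\{\theta>t\}.
\]
Thus $V_s(B)$ is the payoff from buying at price $s$ when $B$ occurs. If
$Y=\E[\theta\mid\mathcal F]$ for a $\sigma$-field $\mathcal F$, and $Y$ has
law $G$, then
\begin{equation}\label{eq:value}
V_s(B)=\E[(Y-s)\1_B]\leq C_G(s)\qquad\text{for all }B\in\mathcal F,
\end{equation}
with equality for $B=\{Y>s\}$ and for $B=\{Y\geq s\}$.

Taking $Y=\theta$ shows that the line $s\mapsto V_s(T_t)$ lies below $C_F$
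and touches it at $s=t$. We can therefore define a \emph{threshold target}
$H_t\in\mathcal B(G_0,F)$ by
\begin{equation}\label{eq:target}
C_{H_t}(s)=\max\{C_{G_0}(s),V_s(T_t)\},
\qquad\text{so that}\qquad C_{H_t}(t)=C_F(t).
\end{equation}
The constraint that this target will impose on $\pi$ is
\begin{equation}\label{eq:no-gain}
\boxed{\quad V_s(B)\leq\max\{C_{G_0}(s),V_s(T_t)\}
\quad\text{for all }s\in\mathbb R\text{ and }B\in\sigma(X,\1_{T_t}).\quad}
\end{equation}
Both sides depend only on $\pi$, and not on any message rule.

\subsection{Atomless priors}

The threshold targets alone decide whether the whole band is
implementable, even when the prior has no density.

\begin{corollary}[Threshold targets suffice]\label{cor:atomless}
Let $F$ be atomless. If $H_t$ is implementable, then \eqref{eq:no-gain}
holds for that $t$. Moreover, the following are equivalent: $\pi$
generates interval-partition information;
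$\mathcal I(\pi)=\mathcal B(G_0,F)$; every $H_t$ is implementable.
\end{corollary}

\subsection{Richer initial information}

If the receiver starts from a richer signal with posterior mean $X$, her
final mean still satisfies
\begin{equation}\label{eq:weak}
\E[Y\mid X]=X,\qquad\E[\theta\mid Y]=Y.
\end{equation}
\citet[Section~3.2]{Sorokin} points out that the negative result holds
under these weaker conditions too. A small change to the threshold
targets recovers this extension.

\begin{corollary}[The weaker conditions]\label{cor:weak}
Let $F$ have a density, and suppose that $\pi$ does not generate
interval-partition information. Then some absolutely continuous target is
not the law of $Y$ in any triple $(X,Y,\theta)$ that satisfies
$(X,\theta)\sim\pi$ and~\eqref{eq:weak}.
\end{corollary}

\section{Examples}\label{sec:examples}

The two initial experiments in \citet[Section~4]{Sorokin} illustrate the
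two uses of~\eqref{eq:no-gain}. Each has a uniform prior on $[0,1]$.

\subsection{Discrete initial means: a profitable union}

The signal is low when $\theta<2/5$, high when $\theta>3/5$, and decided by
a fair coin in between. The initial means are $13/50$ and $37/50$. Let $A$
be the event that the signal is high. At price $2/5$,
\[
C_{G_0}(2/5)=\tfrac{68}{400},\qquad
V_{2/5}(T_{1/2})=\tfrac{70}{400},\qquad
V_{2/5}(A\cup T_{1/2})=\tfrac{71}{400}.
\]
This violates~\eqref{eq:no-gain}, so $H_{1/2}$ is not implementable. It
puts equal mass on $1/4$ and $3/4$, and is the target used in the original
example.

\subsection{Continuous initial means: a profitable intersection}

Let $(X,\theta)$ have density $5[1+12(x-1/2)(\theta-1/2)]$ on
$[2/5,3/5]\times[0,1]$. Take $A=\{X\geq1/2\}$ and $0<t\leq1/20$. Then
\[
V_{1/2}(T_t)=\tfrac12t(1-t)<\tfrac1{40}=C_{G_0}(1/2)
=V_{1/2}(A)<V_{1/2}(A\cap T_t),
\]
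because the test removes some purchases from $A$, all of them made at a
loss. Hence none of these targets $H_t$ is implementable.

\section{Discussion: Where the Assumptions Enter}\label{sec:discussion}

The proof treats an interval partition as an ordering property: every
upper set of initial means is an upper set of states. This property can be
checked one threshold at a time, so the intervals appear only when it is
translated back into~\eqref{eq:partition}. The density of the prior is
used once, to produce targets with densities. Everywhere else, it is
enough that the state equals any given threshold with probability zero.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

Claims~\ref{clm:contact} and~\ref{clm:monotone} are elementary facts about
thresholds. Claim~\ref{clm:sufficiency} proves sufficiency. For necessity,
Claim~\ref{clm:no-gain} derives~\eqref{eq:no-gain} and
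Claim~\ref{clm:necessity} applies it.

\subsubsection{Thresholds and interval partitions}

\begin{claim}[Contact reveals the threshold]\label{clm:contact}
Let $Y=\E[\theta\mid\mathcal F]$ have law $G$. If $C_G(t)\geq C_F(t)$, then
$\{Y>t\}=T_t$.
\end{claim}

\begin{proof}
Let $\Delta$ be the symmetric difference of the two events.
By~\eqref{eq:value},
\[
0\geq C_F(t)-C_G(t)=V_t(T_t)-V_t(\{Y>t\})
=\E\bigl[|\theta-t|\1_\Delta\bigr].
\]
Since $\theta\ne t$ almost surely, $\Delta$ is null.
\end{proof}

\begin{claim}[Interval partitions in terms of thresholds]\label{clm:monotone}
The law $\pi$ generates interval-partition information if and only if
\begin{equation}\label{eq:monotone}
\text{for every }x\in\mathbb R\text{ there is }t_x\in\mathbb R
\text{ with }\{X\geq x\}=T_{t_x}.
\end{equation}
\end{claim}

\begin{proof}
Under~\eqref{eq:partition}, $X$ is a nondecreasing function of $\theta$.
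This gives~\eqref{eq:monotone}, as $F$ is atomless. Conversely,
\eqref{eq:monotone} gives $X=g(\theta)$ almost surely for the
nondecreasing function
$g(z)=\sup(\{a\}\cup\{x\in\mathbb Q\cap[a,b]:z>t_x\})$ on $[a,b]$. Its
level sets are intervals, and at most countably many are nondegenerate.
Let the $I_j$ be the interiors of those with positive probability. Almost
surely, either $\theta$ lies in some $I_j$ or its level set is
$\{\theta\}$. Observing $X$ amounts to observing the level set, so the
identity $X=\E[\theta\mid X]$ is~\eqref{eq:partition}.
\end{proof}

\subsubsection{Interval-partition information: implementing a target}

\begin{claim}[The message reveals the initial mean]\label{clm:sufficiency}
Under~\eqref{eq:monotone}, every target $G$ is implementable.
\end{claim}

\begin{proof}
Take Strassen's pair $(W,\theta)$ for $G\cx F$, and draw the message $M$
from the conditional law of $W$ given the state. Then $M$ has law $G$ and
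$\E[\theta\mid M]=M$. For any $x$ and $t=t_x$, \eqref{eq:value} gives
\[
C_F(t)=V_t(T_t)=V_t(\{X\geq x\})\leq C_{G_0}(t)\leq C_G(t).
\]
By Claim~\ref{clm:contact}, $\{M>t\}=T_t=\{X\geq x\}$. Letting $x$ range
over the rationals shows that $X$ is almost surely a Borel function of
$M$. Hence $\E[\theta\mid X,M]=\E[\theta\mid M]=M$.
\end{proof}

\subsubsection{Other initial experiments: a union and an intersection}

\begin{claim}[No gain from combining]\label{clm:no-gain}
If every absolutely continuous target is implementable, then
\eqref{eq:no-gain} holds for every $t$.
\end{claim}

\begin{proof}
We first approximate the target $H=H_t$ by one with a density. Take
Strassen's pair $(W,\theta)$ for $H\cx F$ and an independent $U$, uniform
on $[0,\varepsilon]$, where $0<\varepsilon<1$. Let $G$ be the law of
\[
Z=(1-U)W+U\theta.
\]
Then $H\cx G$ because $\E[Z\mid W]=W$. Also $G\cx F$, because for
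continuous convex $\varphi$,
\[
\E[\varphi(Z)]\leq\E[1-U]\,\E[\varphi(W)]+\E[U]\,\E[\varphi(\theta)]
\leq\E[\varphi(\theta)].
\]
Given $(W,\theta)$ with $W\ne\theta$, the variable $Z$ is uniform on a
nondegenerate interval; on $\{W=\theta\}$ it equals $\theta$, which has a
density. So $G$ is an absolutely continuous target. As
$|Z-W|\leq\varepsilon(b-a)$,
\begin{equation}\label{eq:approx}
C_H\leq C_G\leq C_H+\varepsilon(b-a).
\end{equation}

Now implement $G$, with final mean $Y=\E[\theta\mid X,M]$. Since
$C_G(t)\geq C_{H_t}(t)=C_F(t)$, Claim~\ref{clm:contact} gives
$T_t=\{Y>t\}$. Every $B\in\sigma(X,\1_{T_t})$ therefore agrees with an
event in $\sigma(X,M)$, and \eqref{eq:value} yields
\[
V_s(B)\leq C_G(s)\leq C_{H_t}(s)+\varepsilon(b-a).
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\begin{claim}[Upper sets of means are upper sets of states]\label{clm:necessity}
If \eqref{eq:no-gain} holds for every $t$, then \eqref{eq:monotone} holds.
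\end{claim}

\begin{proof}
Fix $x$ and put $A=\{X\geq x\}$. If $A$ is null, then $A=T_b$. Otherwise,
let $\alpha$ be the essential infimum of $\theta$ on $A$. Since $F$ is
atomless, $A\subseteq T_\alpha$; we show that equality holds. For every
$t>\alpha$, the event $A\setminus T_t$ has positive probability, and
$\alpha<\theta\leq t$ on it.

\medskip\noindent\emph{The union, at price $\alpha$.}
Adding $A\setminus T_t$ to $T_t$ gives
$V_\alpha(A\cup T_t)>V_\alpha(T_t)$. By~\eqref{eq:no-gain}, this requires
$C_{G_0}(\alpha)>V_\alpha(T_t)$. Letting $t\downarrow\alpha$ gives
$C_{G_0}(\alpha)\geq C_F(\alpha)$, so Claim~\ref{clm:contact} yields
\[
T_\alpha=\{X>\alpha\}.
\]
If $\alpha\geq x$, this event is contained in $A$ and we are done.

\medskip\noindent\emph{The intersection, at price $x$.}
Otherwise take $\alpha<t<x$. Removing $A\setminus T_t$ from $A$ gives
$V_x(A\cap T_t)>V_x(A)=C_{G_0}(x)$. By~\eqref{eq:no-gain}, this requires
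$V_x(T_t)>V_x(A)$. Letting $t\downarrow\alpha$ and using
$\E[\theta\mid X]=X$, we obtain
\[
0\leq V_x(T_\alpha)-V_x(A)=V_x(\{\alpha<X<x\})
=\E\bigl[(X-x)\1_{\{\alpha<X<x\}}\bigr].
\]
Hence $T_\alpha\setminus A=\{\alpha<X<x\}$ is null.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Under interval-partition information, Claims~\ref{clm:monotone}
and~\ref{clm:sufficiency} give $\mathcal I(\pi)=\mathcal B(G_0,F)$. If
every absolutely continuous target is implementable,
Claims~\ref{clm:no-gain}, \ref{clm:necessity}, and~\ref{clm:monotone}
give interval-partition information. This is the contrapositive of the
second assertion.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:atomless}}

\begin{proof}
All claims except Claim~\ref{clm:no-gain} use only that $F$ is atomless.
If $H_t$ is implementable, the last paragraph of the proof of
Claim~\ref{clm:no-gain} applies with $G=H_t$ and $\varepsilon=0$, and
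gives~\eqref{eq:no-gain}. If this holds for every $t$,
Claims~\ref{clm:necessity} and~\ref{clm:monotone} give interval-partition
information. That in turn makes every target implementable, including
every $H_t$, by Claims~\ref{clm:monotone} and~\ref{clm:sufficiency}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:weak}}

\begin{proof}
Suppose that every absolutely continuous target admits such a triple. By
Claims~\ref{clm:necessity} and~\ref{clm:monotone}, deriving
\eqref{eq:no-gain} for every $t$ gives a contradiction. Fix $s$ and $t$.
Put $J=[t,\infty)$ if $s\leq t$ and $J=(-\infty,t]$ if $s>t$, and define a
target $H$ by
\[
C_H(z)=\max\Bigl\{C_{G_0}(z),\ \sup_{r\in J}V_z(T_r)\Bigr\}.
\]
Then $C_H=C_F$ on $J$. Also $C_H(s)=C_{H_t}(s)$, because $V_s(T_r)$ weakly
falls as $r$ moves away from $s$. The construction in the proof of
Claim~\ref{clm:no-gain} gives an absolutely continuous target $G$
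satisfying~\eqref{eq:approx}. Take a triple for $G$.

Apply Claim~\ref{clm:contact}, with $\mathcal F=\sigma(Y)$, at $t$ and at
all rationals in $J$. It shows that $Y=\theta$ on $T_t$ if $s\leq t$, and
on the complement of $T_t$ if $s>t$. On the other of these two events, any
$B\in\sigma(X,\1_{T_t})$ coincides with some $A\in\sigma(X)$. Therefore
$\E[(\theta-Y)\1_B]=\E[(\theta-Y)\1_A]=0$, and
\[
V_s(B)=\E[(Y-s)\1_B]\leq C_G(s)\leq C_{H_t}(s)+\varepsilon(b-a).
\]
Letting $\varepsilon\downarrow0$ gives~\eqref{eq:no-gain}.
\end{proof}

\begingroup\small\raggedright
\begin{thebibliography}{99}

\bibitem[Beiglb\"ock and Juillet(2016)]{BeiglbockJuillet}
Beiglb\"ock, M., and N. Juillet (2016).
On a problem of optimal transport under marginal martingale constraints.
\emph{Annals of Probability} 44, 42--106.

\bibitem[B\"orgers et~al.(2013)]{Borgers}
B\"orgers, T., A. Hernando-Veciana, and D. Kr\"ahmer (2013).
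When are signals complements or substitutes?
\emph{Journal of Economic Theory} 148, 165--195.

\bibitem[Chacon and Walsh(1976)]{ChaconWalsh}
Chacon, R.~V., and J.~B. Walsh (1976).
One-dimensional potential embedding.
In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Mathematics 511,
19--23. Springer.

\bibitem[Cox(2008)]{Cox}
Cox, A.~M.~G. (2008).
Extending Chacon--Walsh: minimality and generalised starting distributions.
In \emph{S\'eminaire de Probabilit\'es XLI}. Springer. arXiv:math/0503535.

\bibitem[Gentzkow and Kamenica(2016)]{GentzkowKamenica}
Gentzkow, M., and E. Kamenica (2016).
A Rothschild--Stiglitz approach to Bayesian persuasion.
\emph{American Economic Review} 106(5), 597--601.

\bibitem[Kertz and R\"osler(2000)]{KertzRosler}
Kertz, R.~P., and U. R\"osler (2000).
Complete lattices of probability measures with applications to martingale
theory. In \emph{Game Theory, Optimal Stopping, Probability and Statistics},
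IMS Lecture Notes--Monograph Series 35.

\bibitem[Nutz et~al.(2024)]{NutzWangZhang}
Nutz, M., R. Wang, and Z. Zhang (2024).
Martingale transports and Monge maps.
\emph{Annals of Applied Probability} 34. arXiv:2209.14432.

\bibitem[Shaked and Shanthikumar(2007)]{ShakedShanthikumar}
Shaked, M., and J.~G. Shanthikumar (2007).
\emph{Stochastic Orders}. Springer.

\bibitem[Sinander(2026)]{Sinander}
Sinander, L. (2026).
Not Strassen's theorem. arXiv:2611.15527.

\bibitem[Sorokin(2026)]{Sorokin}
Sorokin, C. (2026).
Two-sided plausibility constraints in persuasion. arXiv:2610.13702.

\bibitem[Strassen(1965)]{Strassen}
Strassen, V. (1965).
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics} 36, 423--439.

\end{thebibliography}
\endgroup
\end{document}
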